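\documentclass{amsart}
\title[A short proof of the LLN for finite-range dependent matrices]
{A short proof of the law of large numbers for finite-range dependent random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Assumption}[subsubsection]{Assumption}
\newtheorem{Lemma}[subsubsection]{Lemma}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\III}{{\mathcal{I}}}
\newcommand{\VVV}{{\mathcal{V}}}
\newcommand{\EEE}{{\mathcal{E}}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
Anderson and Zeitouni showed that the empirical eigenvalue distribution
of a hermitian matrix with finite-range dependent entries has a
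deterministic limit, and that this limit has an algebraic Stieltjes
transform. We give short self-contained proofs of both statements. The
first follows from one inequality, obtained by pairing the resolvent
with a suitable random matrix, and needs only three moments. The second
follows by applying a derivation of the field $\CC$ to the equation for
the limit.
\end{abstract}
\maketitle

\section{Introduction}

Wigner's semicircle law \cite{Wig} does not in general survive
correlations between neighboring matrix entries. A basic example is a
Wigner matrix in which each entry has been replaced by a fixed finite
linear combination of the entries around it. Anderson and Zeitouni
\cite{AZ} studied a class of finite-range dependent matrices containing
such examples. They proved that the empirical distribution of
eigenvalues converges to the same limit as for an associated Gaussian
matrix with independent entries, and that the Stieltjes transform of the
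limit is algebraic. For convergence they enumerate set partitions,
evaluate tree integrals, bound variances, and appeal to their earlier
paper \cite{AZ06}. For algebraicity they build an auxiliary polynomial
system out of random walk recursions and apply the dimension theory of
local rings.

We prove both results (Theorems~\ref{Theorem:LLN} and
\ref{Theorem:Algebraic}) without these tools, and without quoting any
theorem about random matrices.

Here is the idea for convergence. Let $H$ be the normalized matrix,
$G=(z-H)^{-1}$ its resolvent, $\tau$ the normalized trace, and
$\Gamma(A)=E[HAH]$. Let $M$ be a deterministic matrix with
$M(z-\Gamma(M))\approx\one$. The difference $A=G-M$ is not small in
norm, but $\tau(A)$ and $\Gamma(A)$ should be. The sum of their squared
sizes equals $\tau(BA)$ for an explicit random matrix $B$, and $B$
hardly moves when a few entries of $H$ are changed. One integration by
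parts then bounds $E\tau(BA)$ by half of itself plus a small error. No
separate argument for concentration, for Gaussian comparison or for
stability is needed. It remains to exhibit $M$, which is block diagonal
with Toeplitz blocks for the dependent model, and diagonal for the
Gaussian one.

The idea for algebraicity is that derivations of $\CC$ commute with
integration of rational functions over the circle. We may therefore
apply a derivation directly to the fixed point equation for the limit.
That equation is a contraction, so a derivation which kills its data
kills its solution. The solution is thus algebraic over the data.

Several other approaches to the convergence theorem are known. For real
entries, Banna, Merlev\`ede and Peligrad \cite{BMP} use a block
Lindeberg argument and a concentration inequality to reduce to the
correlated Gaussian case, which must then be treated separately, as in
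\cite{KP} or \cite{AZ}. They obtain almost sure convergence under a
Lindeberg condition, which we do not pursue. Closest to our treatment is
the global law of Che \cite{Che}, who also compares $G$ with a
discretization of the solution of the limiting equation. His proof uses
expansions in minors, large deviation bounds for quadratic forms, and a
solvability and stability theory for the {\em matrix Dyson equation}
$M(z-\Gamma(M))=\one$. For that equation see also \cite{HRS}. The papers
\cite{Che}, \cite{AEK} and \cite{EKS} go on to prove local laws, which
are much finer than anything shown here.

Most of our ingredients are borrowed. Integration by parts for
resolvents of non-Gaussian matrices comes from \cite{KKP}. The quantity
$\tau(B(H-\Gamma(G))G)$ is estimated for deterministic $B$, by cumulant
expansions, in \cite{HKR} and \cite{EKS}. The two nested neighborhoods
in Lemma~\ref{Lemma:Parts} are a standard device of Stein's method; see
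\cite{CS}. Lemma~\ref{Lemma:Flat} is a form of the upper flatness bound
of \cite{AEK}. On the algebraic side, Anderson \cite{And} uses the
textbook Jacobian criterion \cite[Chap.~VIII, \S5]{Lang} in place of the
criterion of \cite{AZ}, and records the priority of Lalley for the
latter. Derivations are the usual way to prove the Jacobian criterion,
and it is classical that they commute with residues \cite{Chev}. What we
believe to be new is the choice of the random matrix $B$, and the use of
derivations on the integral equation itself, which removes the need for
a polynomial system.

Section~\ref{section:Formulation} describes the model and states the
theorems. Section~\ref{section:Color} solves the limiting equation.
Section~\ref{section:Main} contains the main estimate, and
Section~\ref{section:Completion} deduces Theorem~\ref{Theorem:LLN} from
it. Section~\ref{section:Criterion} collects two facts about
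derivations, and Section~\ref{section:Algebraic} uses them to prove
Theorem~\ref{Theorem:Algebraic}.

\section{Formulation of the main results}
\label{section:Formulation}

The setting is that of \cite[Section 2]{AZ}, with slightly weaker
hypotheses.

\subsection{Kernels}
Give {\em color space} $C=[0,1]\times S^1$ the uniform probability
measure $P$. Fix a number $K>0$, a partition $\III$ of $[0,1]$ into
finitely many intervals of positive length, and a function
$s:C\times C\to\RR$.

\begin{Assumption}\label{Assumption:Kernel}
We have $s(c,c')=s(c',c)\geq0$ and
$$s((x,\xi),(y,\eta))=\sum_{a,b\in\ZZ}s_{ab}(x,y)\xi^a\eta^b,$$
where each $s_{ab}$ is constant on $I\times J$ for all $I,J\in\III$, and
$s_{ab}\equiv0$ unless $|a|,|b|\leq K$.
\end{Assumption}

In terms of coefficients, the symmetry of $s$ reads
\begin{equation}\label{equation:Symmetry}
s_{ba}(y,x)=s_{ab}(x,y).
\end{equation}
Let $Q=Q^{(N)}$ be the set of $i\in\{1,\dots,N\}$ such that $|i-Nx|>K$
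for every endpoint $x$ of an interval of $\III$. The number of indices
outside $Q$ is bounded independently of $N$. If $i\in Q$ and
$|k-i|\leq K$, then $k/N$ lies in the same interval of $\III$ as $i/N$.

\subsection{The model}
\subsubsection{Finite-range dependence}
For a matrix position $p=(i,j)$ put $p^+=(\min(i,j),\max(i,j))$, and
define the pseudometric $d(p,q)=\norm{p^+-q^+}_\infty$. A ball of radius
$r$ is invariant under transposition and contains at most $2(2r+1)^2$
positions. A random hermitian matrix is {\em $K$-dependent} if, for any
two sets of positions at distance greater than $K$ from each other, the
two corresponding families of entries are independent. Since the entries
below the diagonal are conjugates of those above it, this is the
independence condition of \cite{AZ}.

For each $N$ let $X=X^{(N)}$ be a random hermitian $N$-by-$N$ matrix.

\begin{Assumption}\label{Assumption:Model}$\;$
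\begin{enumerate}
\item[(I)] $EX_{ij}=0$, and $E|X_{ij}|^3$ is bounded uniformly in
$N,i,j$.
\item[(II)] $X$ is $K$-dependent.
\item[(III)] If $i,j,k,\ell\in Q$ and $\min(j-i,\ell-k)>K$, then
$$EX_{ij}\overline{X}_{k\ell}=s_{i-k,\ell-j}(i/N,j/N).$$
\end{enumerate}
\end{Assumption}

We write $L^{(N)}$ for the empirical distribution of the eigenvalues of
$X^{(N)}/\sqrt N$.

\subsection{The measure $\mu_s$}\label{subsection:Mu}
List as $c_1,\dots,c_{N^2}$ the points $(x,\xi)\in C$ with
$Nx\in\{0,\dots,N-1\}$ and $\xi^N=1$. Let $\tilde X^{(N)}$ be the real
symmetric $N^2$-by-$N^2$ matrix whose entries on and above the diagonal
are independent centered Gaussians with variances
$(1+\delta_{ij})s(c_i,c_j)$. Write $\tilde L^{(N)}$ for the empirical
distribution of the eigenvalues of $\tilde X^{(N)}/N$. In \cite{AZ} the
measure $\mu=\mu_s$ is defined as the limit of $\tilde L^{(N)}$. The
existence of that limit will come out of our proof, so we include it in
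the first theorem. Both theorems are stated under
Assumptions~\ref{Assumption:Kernel} and \ref{Assumption:Model}.

\begin{Theorem}\label{Theorem:LLN}
The sequences $L^{(N)}$ and $\tilde L^{(N)}$ converge weakly in
probability to one and the same compactly supported probability measure
$\mu$.
\end{Theorem}

\begin{Theorem}\label{Theorem:Algebraic}
Let $S(z)=\int(z-x)^{-1}\mu(dx)$. There is a nonzero polynomial $F$ in
two variables such that $F(z,S(z))=0$ for all
$z\in\CC\setminus\supp\mu$. The coefficients of $F$ may be taken in the
field $\FF\subset\CC$ generated by the lengths of the intervals of
$\III$ and the values of the functions $s_{ab}$.
\end{Theorem}

\subsection{Remarks}
(i) These statements contain Theorems 2.5 and 2.6 of \cite{AZ}, where it
is assumed in addition that moments of all orders are bounded and that
$s\not\equiv0$.

(ii) The regularity theorem of \cite{AZ} is a general fact about
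compactly supported measures with algebraic Stieltjes transform. It does
not involve random matrices, and we do not revisit it.

\section{The color equations}\label{section:Color}

We begin by constructing the function which will turn out to be $S$. Put
$\sigma=\sup s$ and $\rho=\sigma+2$. Let $\VVV$ be the
finite-dimensional space of functions
$f(x,\xi)=\sum_{|a|\leq K}f_a(x)\xi^a$ on $C$ whose coefficients $f_a$
are constant on each interval of $\III$. We give $\VVV$ the supremum
norm.

\begin{Proposition}\label{Proposition:Color}
For $|z|>\rho$ there is a unique $\Psi\in\VVV$ with
$\norm{\Psi}_\infty\leq1$ that satisfies the color equations
\begin{equation}\label{equation:Color}
\Psi(c)=\int s(c,c')g(c')P(dc'),\qquad g=\frac{1}{z-\Psi}.
\end{equation}
We have
\begin{equation}\label{equation:gBounds}
\norm{g}_\infty\leq1,\qquad \sigma\norm{g}_\infty^2\leq1/4.
\end{equation}
The function $m(z)=\int g\,dP$ is holomorphic in $|z|>\rho$ and real for
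real $z$, and $zm(z)\to1$ as $z\to\infty$.
\end{Proposition}

\begin{proof}
If $\norm{f}_\infty\leq1$, then $|z-f|\geq1+\sigma$. Hence the map
$$f\mapsto\int\frac{s(\cdot,c')P(dc')}{z-f(c')}$$
sends the closed unit ball of $\VVV$ into itself, with Lipschitz
constant at most $\sigma/(1+\sigma)^2\leq1/4$. Its unique fixed point is
$\Psi$, and (\ref{equation:gBounds}) follows. The iterates starting from
$f=0$ are holomorphic in $z$, are real-valued for real $z$, and converge
uniformly in $z$. Together with $|\Psi|\leq1$, this gives the assertions
about $m$.
\end{proof}

\section{The main estimate}\label{section:Main}

For an $n$-by-$n$ matrix $A$ let $\norm{A}$ be the operator norm, and
put $\tau(A)=n^{-1}\trace A$ and $\norm{A}_2=\tau(A^*A)^{1/2}$. Recall
that $|\tau(A)|\leq\norm{A}_2\leq\norm{A}$, and that $\norm{AB}_2$ and
$\norm{BA}_2$ are at most $\norm{A}\norm{B}_2$.

Throughout this section $H$ is a $K$-dependent hermitian $n$-by-$n$
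matrix with
\begin{equation}\label{equation:Moments}
EH_{ij}=0,\qquad E|H_{ij}|^3\leq\kappa^3n^{-3/2},
\end{equation}
and implied constants depend only on $K$ and $\kappa$. Define a linear
map on matrices and a constant by
$$\Gamma(A)=E[HAH],\qquad\gamma=2(2K+1)^2\kappa^2.$$
The map $\Gamma$ is deterministic: when it is applied to a random
matrix, the expectation does not act on that matrix. Cyclicity of the
trace gives
\begin{equation}\label{equation:SelfAdjoint}
\tau(\Gamma(A)B)=\tau(A\Gamma(B)).
\end{equation}

\begin{Proposition}\label{Proposition:Main}
Let $\Im z\geq2(1+\gamma)$ and $G=(z-H)^{-1}$. Let $M$ be any
deterministic matrix with $\norm{M}\leq1$, and put
$R=M(z-\Gamma(M))-\one$. Then
$$E|\tau(G)-\tau(M)|^2=O\bigl(n^{-1/2}+\norm{R}_2\bigr).$$
\end{Proposition}

\noindent The proof is given in \S\ref{subsection:MainProof}, after two
lemmas. We fix $z$ as in the proposition and write $G(Y)=(z-Y)^{-1}$ for
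hermitian $Y$. Then $\norm{G(Y)}\leq1/\Im z\leq1$ and
\begin{equation}\label{equation:Resolvent}
G(Y)-G(Y')=G(Y')(Y-Y')G(Y).
\end{equation}
In particular $Y\mapsto G(Y)$ is $1$-Lipschitz for each of the two
norms.

\subsection{A bound for $\Gamma$}

\begin{Lemma}\label{Lemma:Flat}
For every matrix $A$ we have $\norm{\Gamma(A)}\leq\gamma\norm{A}_2$.
\end{Lemma}

\begin{proof}
For unit vectors $u,v$ we can write $u^*Hv=\sum_p\alpha_pH_p$, a sum
over positions with $\sum_p|\alpha_p|^2=1$. Entries at distance greater
than $K$ are uncorrelated, so
$$E|u^*Hv|^2\leq\frac{\kappa^2}{n}\sum_{d(p,q)\leq K}
\frac{|\alpha_p|^2+|\alpha_q|^2}{2}\leq\frac{\gamma}{n}.$$
By the Cauchy--Schwarz inequality, for unit vectors $u,v,w,x$,
$$|u^*\Gamma(vw^*)x|=|E(u^*Hv)(w^*Hx)|\leq\gamma/n.$$
Thus $\norm{\Gamma(vw^*)}\leq\gamma/n$. The singular value decomposition
$A=\sum_it_iv_iw_i^*$ now gives
$\norm{\Gamma(A)}\leq\gamma n^{-1}\sum_it_i\leq\gamma\norm{A}_2$.
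\end{proof}

\subsection{Integration by parts}

\begin{Lemma}\label{Lemma:Parts}
Let $B(Y)$ be a matrix-valued function of a hermitian matrix $Y$ such
that, for all $Y$ and $Y'$,
\begin{equation}\label{equation:Test}
\norm{B(Y)}\leq\beta,\qquad\norm{B(Y)-B(Y')}\leq\beta\norm{Y-Y'}_2.
\end{equation}
Then, with $B=B(H)$ and $G=G(H)$,
$$E\,\tau\bigl(B(H-\Gamma(G))G\bigr)=O(\beta n^{-1/2}).$$
\end{Lemma}

\begin{proof}
We may assume $\beta=1$. Fix a position $p=(i,j)$. Form $H'$ from $H$ by
setting to zero the entries within distance $K$ of $p$, and form $H''$
in the same way with $2K$ in place of $K$. Write $G',B'$ and $G'',B''$
for the values of our two functions at $H'$ and $H''$. Put
$$\Delta=H-H',\qquad\delta=\sum_{d(q,p)\leq2K}|H_q|.$$
The sum has $O(1)$ terms, so $E\delta^2=O(n^{-1})$ and
$E\delta^3=O(n^{-3/2})$. Each of
$$|H_{ij}|,\quad\norm{\Delta},\quad\norm{G-G''},\quad\norm{G'-G''},
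\quad\norm{B-B''}$$
is at most $\delta$, and
$\norm{B-B'}\leq\norm{\Delta}_2\leq n^{-1/2}\delta$.

Let $(\hat H,\hat\Delta,\hat\delta)$ be an independent copy of
$(H,\Delta,\delta)$. Writing $\approx$ for equality up to $O(n^{-3/2})$,
we claim that
\begin{align}
EH_{ij}(GB)_{ji}
&=EH_{ij}\bigl(G'\Delta GB+G'(B-B')\bigr)_{ji}\tag{a}\\
&\approx EH_{ij}(G''\Delta G''B'')_{ji}\tag{b}\\
&=E\hat H_{ij}(G''\hat\Delta G''B'')_{ji}\tag{c}\\
&\approx E\hat H_{ij}(G\hat\Delta GB)_{ji}\tag{d}\\
&=E\hat H_{ij}(G\hat HGB)_{ji}.\tag{e}
\end{align}
In (a) we have subtracted $EH_{ij}(G'B')_{ji}$ and used
(\ref{equation:Resolvent}). The subtracted term is zero because $H_{ij}$
is centered and independent of $H'$. The error in (b) is at most
$3E\delta^3+n^{-1/2}E\delta^2$. Step (c) holds because $\Delta$, which
has $H_{ij}$ among its entries, is independent of $H''$. The error in
(d) is at most $3E\hat\delta^2\delta$. Step (e) holds because
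$\hat H_{ij}$ is centered and independent of the pair
$(\hat H-\hat\Delta,H)$.

Summing over the $n^2$ positions and dividing by $n$, we get
$$E\tau(HGB)=E\tau(\hat HG\hat HGB)+O(n^{-1/2}).$$
Since $E[\hat HG\hat H\mid H]=\Gamma(G)$, this is the assertion.
\end{proof}

\subsection{Completion of the proof of Proposition~\ref{Proposition:Main}}
\label{subsection:MainProof}
Put $A=G-M$, so that $\norm{A}\leq2$. We have
$M=M(z-H)G=(\one+R)G-M(H-\Gamma(M))G$, which rearranges to
\begin{equation}\label{equation:Identity}
A=M(H-\Gamma(G))G+M\Gamma(A)G-RG.
\end{equation}
Define
$$\EEE=|\tau(A)|^2+\norm{\Gamma(A)}_2^2,\qquad
B=\overline{\tau(A)}\,\one+\Gamma\bigl(\Gamma(A)^*\bigr).$$
By (\ref{equation:SelfAdjoint}) we have $\tau(BA)=\EEE$. By
Lemma~\ref{Lemma:Flat},
\begin{equation}\label{equation:BBounds}
\norm{B}\leq(1+\gamma)\sqrt{\EEE}\qquad\text{and}\qquad
\norm{B}\leq(1+\gamma^2)\norm{A}_2.
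\end{equation}
The second bound is valid for every matrix $A$, and $B$ is a real-linear
function of $A$. Moreover $A=G(H)-M$ is a $1$-Lipschitz function of $H$
for $\norm{\cdot}_2$. Therefore $B$ and $BM$, as functions of $H$,
satisfy (\ref{equation:Test}) with $\beta=2(1+\gamma^2)$.

Multiply (\ref{equation:Identity}) on the left by $B$ and apply $E\tau$.
The left side becomes $E\EEE$. The first term on the right becomes
$O(n^{-1/2})$ by Lemma~\ref{Lemma:Parts}, and the third becomes
$O(\norm{R}_2)$. For the second, the first bound in
(\ref{equation:BBounds}) gives
$$|\tau(BM\Gamma(A)G)|\leq\norm{B}\,\norm{\Gamma(A)}_2\,\norm{G}
\leq\frac{1+\gamma}{\Im z}\,\EEE\leq\frac{\EEE}{2}.$$
Thus $E\EEE\leq\frac12E\EEE+O(n^{-1/2}+\norm{R}_2)$. Since $\EEE$ is
bounded and $\EEE\geq|\tau(A)|^2$, the proposition follows. \qed

\section{Completion of the proof of Theorem~\ref{Theorem:LLN}}
\label{section:Completion}

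Choose $\kappa$ so that (\ref{equation:Moments}) holds for all the
matrices $X^{(N)}/\sqrt N$ (with $n=N$) and $\tilde X^{(N)}/N$ (with
$n=N^2$). All of them are $K$-dependent. Fix $z$ in the half-plane
$$U=\{z:\Im z>\max(\rho,2(1+\gamma))\},$$
and take $\Psi$, $g$ and $m(z)$ from
Proposition~\ref{Proposition:Color}. For each of the two models we
exhibit matrices $M$ such that
\begin{equation}\label{equation:Goal}
\norm{M}\leq1,\qquad\tau(M)\to m(z),\qquad
\norm{M(z-\Gamma(M))-\one}_2\to0.
\end{equation}
Implied constants may now depend on anything except $N$ and the matrix
indices.

\subsection{The Gaussian model}
For $H=\tilde X^{(N)}/N$ let $M$ be diagonal with entries $g(c_i)$. Then
$\Gamma(M)$ is diagonal with entries
$$\frac1{N^2}\sum_j(1+\delta_{ij})s(c_i,c_j)g(c_j)=\Psi(c_i)+o(1),$$
by (\ref{equation:Color}) and convergence of Riemann sums. The error is
uniform in $i$, because the functions $s(c,\cdot)$ form a bounded subset
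of the finite-dimensional space $\VVV$. In the same way
$\tau(M)\to\int g\,dP$. Since $g(z-\Psi)=1$ and $|g|\leq1$, we obtain
(\ref{equation:Goal}).

\subsection{The dependent model}
Now let $H=X^{(N)}/\sqrt N$. For $f=g$ or $f=\Psi$, let $f_a(x)$ be the
coefficient of $\xi^a$ in the Fourier series of $f(x,\xi)$. It is
constant in $x$ on each interval of $\III$. In this notation
(\ref{equation:Color}) says that
\begin{equation}\label{equation:Coefficients}
\Psi_a(x)=\sum_{|b|\leq K}\int_0^1s_{ab}(x,y)g_{-b}(y)\,dy.
\end{equation}
Define an $N$-by-$N$ matrix $T(f)$ by $T(f)_{ik}=f_{i-k}(i/N)$ if $i/N$
and $k/N$ lie in the same interval of $\III$, and $T(f)_{ik}=0$
otherwise. Each diagonal block of $T(f)$ is a compression of the
operator of multiplication by some $f(x,\cdot)$ on $L^2(S^1)$. Hence
$\norm{T(f)}\leq\norm{f}_\infty\leq1$. Put
$$M=T(g),\qquad V=T(\Psi).$$
Then $\tau(M)=N^{-1}\sum_ig_0(i/N)\to m(z)$. The following lemma gives
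the remaining part of (\ref{equation:Goal}).

\begin{Lemma}\label{Lemma:Toeplitz}
Both $\norm{M(z-V)-\one}_2$ and $\norm{\Gamma(M)-V}_2$ are
$O(N^{-1/2})$.
\end{Lemma}

\begin{proof}
Both matrices have operator norm $O(1)$, the second by
Lemma~\ref{Lemma:Flat}. So the $O(1)$ rows and columns with index
outside $Q$ contribute $O(1/N)$ to $\norm{\cdot}_2^2$. It is therefore
enough to show that the $(i,k)$ entry of each matrix is $O(1/N)$ when
$i,k\in Q$.

For the first matrix this entry is zero. Indeed, let $I\in\III$ contain
$k/N$. Since $k\in Q$, column $k$ of $z-V$ contains all the nonzero
Fourier coefficients of $z-\Psi$ on $I$. Hence $(M(z-V))_{ik}$ is the
coefficient of $\xi^{i-k}$ in $g(z-\Psi)=1$ if $i/N\in I$, and is zero
otherwise.

For the second matrix we start from
$$\Gamma(M)_{ik}=\frac1N\sum_{j,\ell}
E[X_{ij}\overline{X}_{k\ell}]\,M_{j\ell}.$$
The summands are bounded, and vanish unless
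$d((i,j),(k,\ell))\leq K$. This condition forces either
$|i-k|,|j-\ell|\leq K$ or $|i-\ell|,|j-k|\leq K$. The second alternative
holds for only $O(1)$ pairs $(j,\ell)$. So if $|i-k|>K$, then
$\Gamma(M)_{ik}=O(1/N)$ and $V_{ik}=0$, as required.

Suppose then that $|i-k|\leq K$. We need only consider $\ell=j+b$ with
$|b|\leq K$. After discarding $O(1)$ further terms, we may assume that
$j,\ell\in Q$ and $|j-i|>3K$. Then $M_{j\ell}=g_{-b}(j/N)$ and
\begin{equation}\label{equation:Covariance}
EX_{ij}\overline{X}_{k\ell}=s_{i-k,b}(i/N,j/N).
\end{equation}
For $j>i$, formula (\ref{equation:Covariance}) is
Assumption~\ref{Assumption:Model}(III). For $j<i$, that assumption gives
$$EX_{ij}\overline{X}_{k\ell}=EX_{\ell k}\overline{X}_{ji}
=s_{b,i-k}(\ell/N,k/N).$$
This equals the right side of (\ref{equation:Covariance}) by
(\ref{equation:Symmetry}), because $k/N$ shares an interval with $i/N$,
and $\ell/N$ with $j/N$. Consequently
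$$\Gamma(M)_{ik}=\sum_{|b|\leq K}\frac1N\sum_{j=1}^N
s_{i-k,b}(i/N,j/N)g_{-b}(j/N)+O(1/N).$$
The inner sums are Riemann sums of step functions. By
(\ref{equation:Coefficients}) the right side is
$\Psi_{i-k}(i/N)+O(1/N)=V_{ik}+O(1/N)$.
\end{proof}

\subsection{Passage to the measures}
Let $\nu_N$ stand for either $L^{(N)}$ or $\tilde L^{(N)}$, realized on
a common probability space. By (\ref{equation:Goal}) and
Proposition~\ref{Proposition:Main},
$$\int\frac{\nu_N(dx)}{z-x}\to m(z)\quad
\text{in probability, for each }z\in U.$$
The rest is the usual continuity argument. Every subsequence has a
further subsequence along which, almost surely, this convergence holds
on a countable dense subset of $U$. Any vague limit point along it is a
measure whose Stieltjes transform equals $m$ on $U$. By analytic
continuation and Stieltjes inversion there is only one such measure; we
call it $\mu$. It has mass $1$ because $zm(z)\to1$, so the vague
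convergence is weak convergence. Hence $\nu_N\to\mu$ weakly in
probability, with the same $\mu$ for both models.

Finally, the Stieltjes transform $S$ of $\mu$ agrees with $m$ on
$\{|z|>\rho,\ \Im z>0\}$, and $m$ is holomorphic and real at real points
outside $[-\rho,\rho]$. By Stieltjes inversion
$\supp\mu\subset[-\rho,\rho]$. This proves Theorem~\ref{Theorem:LLN},
and shows also that
\begin{equation}\label{equation:SEqualsm}
S(z)=m(z)\qquad\text{for }|z|>\rho.
\end{equation}

\section{An algebraicity criterion}\label{section:Criterion}

A {\em derivation} of a field is an additive map $D$ from the field to
itself such that $D(uv)=uDv+vDu$. No continuity is required.

\subsection{Derivations detect transcendence}

\begin{Lemma}\label{Lemma:Criterion}
Let $E$ be a subfield of $\CC$ and let $w\in\CC$. If every derivation of
$\CC$ that vanishes on $E$ also vanishes at $w$, then $w$ is algebraic
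over $E$.
\end{Lemma}

\begin{proof}
If $w$ is transcendental over $E$, include it in a transcendence basis
of $\CC$ over $E$. On the field of rational functions in this basis, the
derivation $\partial/\partial w$ vanishes on $E$ and sends $w$ to $1$.
It extends to $\CC$, because in characteristic zero a derivation extends
to every algebraic extension \cite[Chap.~VIII, \S5]{Lang}.
\end{proof}

\subsection{Derivations commute with integration}
Let $D$ be a derivation of $\CC$. Extend it to a derivation of the field
$\CC(\xi)$ by setting $D\xi=0$. Thus $D$ acts on a Laurent polynomial
through its coefficients, and on quotients by the quotient rule. For
$f\in\CC(\xi)$ without poles on $S^1$, let $\langle f\rangle$ be the
mean of $f$ over $S^1$.

\begin{Lemma}\label{Lemma:Residue}
If $f\in\CC(\xi)$ has no pole on $S^1$, then neither has $Df$, and
$D\langle f\rangle=\langle Df\rangle$.
\end{Lemma}

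\begin{proof}
The mean $\langle f\rangle$ is the sum of the residues of $f/\xi$ in the
unit disk, and $D(f/\xi)=(Df)/\xi$. By partial fractions and additivity
we may assume that $f/\xi=u(\xi-v)^r$ with $u,v\in\CC$, $|v|\neq1$ and
$r\in\ZZ$. Then
$$(Df)/\xi=(Du)(\xi-v)^r-ru(Dv)(\xi-v)^{r-1},$$
and the last term has no residue. So $\langle f\rangle=u$ and
$\langle Df\rangle=Du$ if $r=-1$ and $|v|<1$, and both means are zero in
all other cases.
\end{proof}

\section{Proof of Theorem~\ref{Theorem:Algebraic}}
\label{section:Algebraic}

Fix a complex number $z$ with $|z|>\rho$, and let $D$ be a derivation of
$\CC$ vanishing on the subfield $\FF(z)$. For $J\in\III$, let $\Psi^J$
and $g^J=1/(z-\Psi^J)$ be the restrictions of $\Psi$ and $g$ to
$J\times S^1$. They are rational functions of $\xi$ without poles on
$S^1$, and $Dg^J=(g^J)^2D\Psi^J$. Write $|J|$ for the length of $J$, and
$s_{ab}(x,J)$ for the value of $s_{ab}(x,\cdot)$ on $J$. Then
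(\ref{equation:Coefficients}) and the definition of $m$ become
$$\Psi_a(x)=\sum_{J\in\III}\sum_{|b|\leq K}|J|\,s_{ab}(x,J)\,
\langle\xi^bg^J\rangle,\qquad
m(z)=\sum_{J\in\III}|J|\,\langle g^J\rangle.$$

Apply $D$ to these finite sums, using Lemma~\ref{Lemma:Residue} and the
fact that $|J|$ and $s_{ab}(x,J)$ belong to $\FF$. In terms of the
function $\dot\Psi(x,\xi)=\sum_aD(\Psi_a(x))\xi^a$, which lies in
$\VVV$, the result is
$$\dot\Psi(c)=\int s(c,c')g(c')^2\dot\Psi(c')P(dc'),\qquad
D(m(z))=\int g^2\dot\Psi\,dP.$$
By (\ref{equation:gBounds}) the first identity gives
$\norm{\dot\Psi}_\infty\leq\frac14\norm{\dot\Psi}_\infty$, so
$\dot\Psi=0$. The second then gives $D(m(z))=0$. By
Lemma~\ref{Lemma:Criterion} and (\ref{equation:SEqualsm}), the number
$S(z)$ is algebraic over $\FF(z)$.

Clearing denominators, we find for each $z\in[\rho+1,\rho+2]$ a nonzero
polynomial $F_z$ in two variables over $\FF$ with $F_z(z,S(z))=0$. The
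field $\FF$ is finitely generated, so there are only countably many such
polynomials. One of them, say $F$, therefore serves for infinitely many
$z$ in this compact interval. The function $F(z,S(z))$ is holomorphic on
$\CC\setminus\supp\mu$, which is connected because $\supp\mu$ is a
compact subset of $\RR$. Its zeros accumulate in that domain, so it
vanishes identically. \qed

\end{document}
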